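\documentclass[leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\WSF}{\mathsf{WSF}}
\newcommand{\FSF}{\mathsf{FSF}}
\newcommand{\USF}{\mathsf{USF}}
\newcommand{\LE}{\mathsf{LE}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}

\numberwithin{equation}{section}
\newtheoremstyle{numbered}{\topsep}{\topsep}{\itshape}{}{\scshape}{}{ }{\thmname{#1} (\thmnumber{#2})}
\theoremstyle{numbered}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheoremstyle{unnumbered}{\topsep}{\topsep}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{unnumbered}
\newtheorem*{Theorem*}{Theorem}
\renewcommand{\labelenumi}{(\alph{enumi})}
\begin{document}

\title{\textbf{A short proof of one endedness for the uniform spanning forest\\ on the integer lattice with drift}}
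\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the uniform spanning forest ($\USF$) of $\Z \times \Z^d$ with conductances that are exponential in the first coordinate. Martinez Dibene proved that all its trees are one-ended, with separate arguments for $d = 1,$ $d = 2$ and $d \geq 3.$ We give one short proof for all $d \geq 1.$ It needs no estimate on Green's functions, intersections of walks or effective resistances. It uses Wilson's algorithm, translation invariance and the redirection of finitely many edges. We also give short proofs of the accompanying facts that the free and wired forests agree, and that there is one tree for $d \leq 2$ and infinitely many for $d \geq 3.$
\end{abstract}

\tableofcontents

\section{Introduction}
\begin{center}
\emph{An integer $d \geq 1$ and a real number $\lambda > 0$ are fixed throughout.\\ All paths are nearest-neighbour paths of $\Z^{d+1}.$}
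\end{center}

On a finite connected network, the \textbf{uniform spanning tree} gives each spanning tree a probability proportional to the product of its conductances. An infinite network can be exhausted by finite pieces, with the exterior of each piece either discarded or collapsed to one vertex. The resulting tree measures converge to the \textbf{free} and \textbf{wired} spanning forests, $\FSF$ and $\WSF.$ The limits do not depend on the exhaustion, and they can be coupled so that the wired forest is contained in the free one; see \cite[sect.~5]{BLPS01} or \cite[Ch.~10]{LP16}. When they agree we write $\USF.$

Pemantle \cite{Pem91} constructed the forest on $\Z^d$ and began the study of its ends. One endedness of the wired trees was later proved for transient Cayley graphs by Benjamini, Lyons, Peres and Schramm \cite{BLPS01}, under an isoperimetric condition by Lyons, Morris and Schramm \cite{LMS08}, and for transient reversible random graphs by Hutchcroft \cite{Hut16}. Martinez Dibene \cite{MD20} proved it for a lattice with drift. That network lies outside the earlier theorems, since its conductances are neither translation invariant nor bounded away from zero.

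\subsection{Basic definitions}
A \textbf{ray} is an infinite self-avoiding path. An infinite tree has \textbf{one end} if exactly one of its rays starts at each vertex.

An \textbf{arrow field} is a map $f$ sending each vertex $z$ to one of its neighbours; we picture an arrow from $z$ to $f(z).$ The \textbf{orbit} of $z$ is the path $z, f(z), f^2(z), \ldots,$ and a \textbf{cycle} is a periodic orbit (period two included). If $f$ has no cycle we call it \textbf{acyclic}. In that case the edges $\{z, f(z)\}$ are distinct and form a spanning forest in which every orbit is a ray. A \textbf{line} of an acyclic field $f$ is a path $(z_i)_{i \in \Z}$ with $f(z_i) = z_{i+1}$ for all $i,$ considered up to a shift of the index.

The \textbf{loop-erasure} $\LE(\gamma)$ of a path $\gamma$ that visits each vertex finitely often is obtained by erasing loops as they are closed.

\subsection{Wilson's algorithm}
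The algorithm of \cite{Wil96} has the following version ``rooted at infinity'' on a transient network.
\begin{description}
\item[$(\mathsf{WA})$] Enumerate the vertices and begin with the empty forest. From each vertex in turn, run an independent network random walk until it hits the current forest, or forever if it never does. Add the loop-erasure of this walk, called a \textbf{branch}, to the forest.
\end{description}
For every enumeration, the union of the branches has law $\WSF$ \cite[Theorem 5.1]{BLPS01}. This theorem and the facts in the first paragraph are the only results on spanning forests that we assume.

\subsection{Definition of $\Gamma_d(\lambda)$ and summary of this paper}
Write the vertices of $\Z^{d+1} = \Z \times \Z^d$ as $z = (n, x),$ call $n$ the \textbf{level} of $z,$ and let $u_0, \ldots, u_d$ be the standard basis, with $u_0 = (1, 0).$ The network $\Gamma_d(\lambda)$ gives the edge between $(n, x)$ and $(n', x')$ the conductance $e^{\lambda \max(n, n')}.$ Its random walk has independent increments, with law
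\begin{equation}\label{eq:step}
p(u_0) = \frac{e^\lambda}{2d + 1 + e^\lambda}, \qquad p(-u_0) = p(\pm u_i) = \frac{1}{2d + 1 + e^\lambda} \quad (1 \leq i \leq d).
\end{equation}
By the law of large numbers, the level of the walk tends a.s.\ to $+\infty.$

Our purpose is to prove the main theorem of \cite{MD20}.
\begin{Theorem*}{\normalfont (Theorem (\ref{thm:main}))}
Almost surely, every tree of the $\USF$ of $\Gamma_d(\lambda)$ has one end.
\end{Theorem*}

In sect.~\ref{sec:stacks} we build the wired forest as an arrow field. We show that its almost sure properties survive any redirection of finitely many arrows that creates no cycle. In sect.~\ref{sec:ends} we deduce the theorem as follows. A second end produces a line. Translation invariance forbids two lines to merge. Two disjoint lines could be made to merge by a redirection, so there is at most one line. A unique line would leave a level for the last time at a distinguished vertex, which translation invariance also forbids.

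In sect.~\ref{sec:number} we reprove the two results of \cite{MD20} that identify the forest. The argument just described does not depend on them, except that the first allows us to write $\USF$ for $\WSF.$
\begin{Theorem*}{\normalfont (Theorems (\ref{thm:equal}) and (\ref{thm:number}))}
The measures $\WSF$ and $\FSF$ of $\Gamma_d(\lambda)$ agree. Almost surely, the forest is connected if $d \leq 2$ and has infinitely many trees if $d \geq 3.$
\end{Theorem*}
The quantitative results of \cite{MD20}, on the Green's function, crossings of walks, connection probabilities and the separation between trees, are neither used nor reproved here.

\subsubsection{Earlier arguments}
The proof in \cite{MD20} uses planar duality for $d = 1.$ For $d \geq 2$ it starts from pointwise Green's function bounds. These feed into a multiscale analysis of intersections of walks and loop-erased walks when $d = 2,$ and into an effective resistance argument when $d \geq 3.$

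The closest argument to ours is that of Hutchcroft \cite{Hut16}, which builds on \cite{BLPS01}. We take from it the plan of excluding first several lines and then a single one, as well as the idea of joining two lines along a path. Hutchcroft shows in this way, on any network, that two two-ended trees lead to a tree with at least three ends. He justifies the surgery by constructing a Markov chain on forests and proving, through a limit of finite networks, that it preserves the oriented wired forest. Proposition (\ref{prop:redirect}) is a qualitative form of his ``update-tolerance,'' which we read off directly from a product measure. His exclusion of a single line uses the ergodic theorem and reversibility of the rooted network, which fails for $\Gamma_d(\lambda).$ Here the drift does that job.

Several other ingredients are known. Lemma (\ref{lem:disjoint}) is a mass-transport form of the Burton--Keane argument \cite{BK89}; for stationary arrow fields see Chaika and Krishnan \cite{CK16}. Combining such a fact with a local modification goes back to \cite{BK89} and, for coalescing paths, to Licea and Newman \cite{LN96}. Baccelli and Khezeli \cite{BK26} have a related theorem for independent arrows. Cycle popping is due to Wilson \cite{Wil96}, and is used on infinite graphs in \cite{GJ14} and \cite{ARS21}. The edge count in Theorem (\ref{thm:equal}) follows \cite[sect.~6]{BLPS01}. The walk $Y - Y'$ in Theorem (\ref{thm:number}) comes from a remark at the end of \cite[sect.~4]{MD20}. We prove everything that we use from this list.

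\section{Wilson's algorithm with stacks}\label{sec:stacks}

\subsection{Cycle popping}
Give each vertex $z$ a \textbf{stack} of arrows pointing to neighbours $\omega_0(z), \omega_1(z), \ldots,$ where the vectors $\omega_i(z) - z$ are all independent with law (\ref{eq:step}). Arrows are removed from each stack in order, and the first remaining one is \textbf{visible}. To \textbf{pop} a cycle of the visible field is to remove its arrows.

A \textbf{popping} of $\omega$ is a succession of pops in which each vertex takes part finitely often. The succession may be indexed by any well-ordered set, so that one infinite sequence of pops can be followed by another. A popping is \textbf{complete} if the field it leaves visible is acyclic.

\begin{Proposition}\label{prop:unique}
All complete poppings of a given $\omega$ leave the same field. When one exists, we denote this field by $F = F_\omega.$
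\end{Proposition}
\begin{proof}
Let a complete popping remove $h(z)$ arrows at each $z.$ By symmetry, it is enough to show that a second popping never removes more than $h(z)$ arrows at any $z.$ Suppose it first does so on popping the cycle $C,$ and let $g(z) \leq h(z)$ be the numbers it removed before that pop.

Call the arrow $\omega_i(z)$ \emph{pending} if $g(z) \leq i < h(z).$ Each pop removes as many arrows into a vertex as out of it, so exactly $h(z) - g(z)$ pending arrows point to $z.$ Since $C$ is not visible at the end of the complete popping, $g < h$ at some vertex of $C.$ The arrow of $C$ at this vertex is pending, so $g < h$ at the next vertex too, and hence all around $C.$ Thus popping $C$ does not exceed $h,$ a contradiction.
\end{proof}

\begin{Proposition}\label{prop:field}
Almost surely a complete popping exists. Moreover:
\begin{enumerate}
\item the forest with edges $\{z, F(z)\}$ has law $\WSF;$
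\item the law of $F$ is invariant under all translations of $\Z^{d+1};$
\item almost surely, the level tends to $+\infty$ along every orbit of $F.$
\end{enumerate}
\end{Proposition}
\begin{proof}
Run $(\mathsf{WA})$ with each walk following the visible arrows, and pop each loop when it is erased. Every step then reads an arrow not read before. After each step, the unread parts of the stacks are therefore independent of the history and have the original law. This passes to the limit at the end of an infinite walk because, by transience, the unread part of each stack eventually stops changing. So the walks have the law prescribed in $(\mathsf{WA}).$

A vertex belongs to the forest after finitely many walks, each of which visits it finitely often, and it is never popped afterwards. We have thus described a popping. The arrows left visible point forwards along the branches. Each branch is self-avoiding, and is either infinite or ends on an earlier branch. Hence every orbit eventually follows the loop-erasure of an infinite walk. This shows that the popping is complete, and proves (a) and (c).

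A translate of a complete popping of $\omega$ is a complete popping of the translated stacks. By (\ref{prop:unique}), the map $\omega \mapsto F_\omega$ commutes with translations. The law of $\omega$ is translation invariant, so (b) follows.
\end{proof}

\subsection{Redirecting finitely many arrows}
\begin{Proposition}\label{prop:redirect}
Let $\mathscr{A}$ be a measurable set of arrow fields with $\P(F \in \mathscr{A}) = 1.$ Almost surely, every acyclic field that differs from $F$ at finitely many vertices belongs to $\mathscr{A}.$
\end{Proposition}
\begin{proof}
Overwrite finitely many specified entries of $\omega$ with specified arrows. The result $\omega'$ has the law of $\omega$ conditioned on an event of positive probability, so a.s.\ $F_{\omega'}$ exists and belongs to $\mathscr{A}.$ There are countably many ways of overwriting, so for almost every $\omega$ this holds for all of them at once.

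Fix such an $\omega$ and a complete popping of it, and let $f$ be an acyclic field that differs from $F_\omega$ at finitely many vertices. At those vertices, overwrite the arrow left visible with the arrow of $f.$ No removed arrow has changed, so the same pops form a popping of the new stacks $\omega'.$ This popping leaves $f,$ and is therefore complete. Hence $f = F_{\omega'} \in \mathscr{A}.$
\end{proof}

\section{The number of trees in $\USF$}\label{sec:number}

\subsection{The free and wired forests}
\begin{Theorem}\label{thm:equal}
The measures $\WSF$ and $\FSF$ of $\Gamma_d(\lambda)$ agree.
\end{Theorem}
\begin{proof}
A translation multiplies all conductances by one constant, which does not affect spanning tree measures. So both forests are translation invariant. Let $a_i \leq b_i$ be the probabilities that the edge $\{0, u_i\}$ is in the wired and in the free forest, respectively. By (\ref{prop:field}),
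\[
\sum_{i=0}^d a_i = \sum_{i=0}^d \big[ \P(F(0) = u_i) + \P(F(u_i) = 0) \big] = \sum_{i=0}^d \big[ \P(F(0) = u_i) + \P(F(0) = -u_i) \big] = 1.
\]
A forest has fewer than $(r+1)^{d+1}$ edges inside the cube $\{0, \ldots, r\}^{d+1}.$ Taking expectations gives $r^{d+1} \sum_i b_i \leq (r+1)^{d+1}$ for all $r,$ and so $\sum_i b_i \leq 1.$ Thus $a_i = b_i$ for every $i.$ In a coupling where the wired forest is contained in the free one, the two are then a.s.\ equal.
\end{proof}

\subsection{The number of components}
\begin{Theorem}\label{thm:number}
Almost surely, the $\USF$ of $\Gamma_d(\lambda)$ is connected if $d \leq 2$ and has infinitely many trees if $d \geq 3.$
\end{Theorem}
\begin{proof}
Let $S$ and $S'$ be independent walks from $z$ and $z'.$ By $(\mathsf{WA})$ with an enumeration beginning $z, z',$ these vertices lie in the same tree with probability $\P(A),$ where $A = \{S' \text{ hits } \LE(S)\}.$

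For $n$ at least as large as both starting levels, let $(n, Y_n)$ and $(n, Y_n')$ be the first vertices of level $n$ on the two walks. By the strong Markov property, $Y$ and $Y'$ are independent random walks on $\Z^d$ with the same step law. This law charges $0$ and every unit vector. It has finite variance by Wald's identity, since the time needed to gain one level has finite mean. So $Y - Y'$ is an irreducible symmetric walk of finite variance. Such a walk is recurrent if $d \leq 2$ and transient if $d \geq 3$ \cite[sect.~8]{Spi76}.

\textbf{Case 1:} $d \leq 2.$ Let $\mathscr{F}_n$ be generated by the two walks up to their first visits to level $n.$ Given $\mathscr{F}_n,$ the walk $S$ stays strictly above level $n$ at all later times with probability $\delta = p(u_0)(1 - e^{-\lambda}) > 0.$ In that event $(n, Y_n)$ is the only vertex of $S$ at level $n.$ It then lies on $\LE(S),$ which has to cross that level. Therefore $\P(A \mid \mathscr{F}_n) \geq \delta$ whenever $Y_n = Y_n',$ and this a.s.\ happens for infinitely many $n.$ By L\'evy's zero--one law $\P(A \mid \mathscr{F}_n) \to \mathbf{1}_A$ a.s., so $\P(A) = 1.$

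\textbf{Case 2:} $d \geq 3.$ Let $G(n, x) = g_n(x)$ be the expected number of visits to $(n, x)$ by the walk from $0.$ The expected time $M = \sum_{n \leq 0} \norm{g_n}_1$ spent at levels $n \leq 0$ is finite, by the drift and Hoeffding's inequality. For $n \geq 1,$ the strong Markov property gives $g_n = \nu_n * g_0,$ where $\nu_n$ is the law of $Y_n$ for the walk from $0.$ Young's inequality yields $\norm{g_n}_2 \leq M \norm{\nu_n}_2.$ Since $\norm{\nu_n}_2^2$ is the $n$-step return probability of the transient walk $Y - Y',$
\[
\sum_w G(w)^2 \leq M^2 + M^2 \sum_{n \geq 1} \norm{\nu_n}_2^2 < \infty.
\]
The inner product of a square-summable function with its translates vanishes at infinity. Hence
\[
\P(A) \leq \sum_w G(w - z)\, G(w - z') \longrightarrow 0 \quad \text{as } \norm{z - z'} \to \infty.
\]
For any $m,$ we can therefore choose $m$ vertices that lie in distinct trees with probability as close to one as we wish. So there are a.s.\ at least $m$ trees.
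\end{proof}

\section{One endedness for $\Gamma_d(\lambda)$}\label{sec:ends}

\subsection{Lines do not merge}
\begin{Lemma}\label{lem:disjoint}
Almost surely, distinct lines of $F$ are disjoint.
\end{Lemma}
\begin{proof}
Let $B$ be the set of vertices that lie on a line, and let $N(z)$ be the number of $y \in B$ with $F(y) = z.$ Clearly $N(z) \geq \mathbf{1}_{\{z \in B\}}.$ Summing over the neighbours $u$ of $0$ and using translation invariance,
\[
\E N(0) = \sum_u \P(u \in B,\ F(u) = 0) = \sum_u \P(0 \in B,\ F(0) = -u) = \P(0 \in B).
\]
Hence a.s.\ $N(z) = \mathbf{1}_{\{z \in B\}}$ for all $z.$ A vertex of a line then determines its predecessor on the line as well as its successor, so it determines the line.
\end{proof}

\subsection{The proof of the main theorem}
\begin{Theorem}\label{thm:main}
For all $d \geq 1$ and $\lambda > 0,$ almost surely every tree of the $\USF$ of $\Gamma_d(\lambda)$ has one end.
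\end{Theorem}
\begin{proof}
\textsc{I. There is at most one line.} By (\ref{lem:disjoint}) and (\ref{prop:redirect}), almost surely distinct lines are disjoint in $F,$ and also in every acyclic field that differs from $F$ at finitely many vertices. On this event, suppose that $F$ has two lines $L \neq L'.$ Choose a shortest lattice path $w_0, \ldots, w_k$ from $L$ to $L'.$ It has $k \geq 1,$ meets $L$ only at $w_0,$ and meets $L'$ only at $w_k.$ Define
\[
f(w_i) = w_{i+1} \quad (0 \leq i < k), \qquad f = F \quad \text{elsewhere}.
\]
No arrow of $L'$ has changed, so the $f$-orbit of each $w_i$ reaches $w_k$ and then follows $L'$ forever. A cycle of $f$ would have to contain some $w_i,$ so $f$ is acyclic. Now follow $L$ up to $w_0,$ then the chosen path, and then $L'$ from $w_k$ on. This is a line of $f$ that meets the line $L'$ and differs from it, a contradiction.

\smallskip
\textsc{II. There is no line.} Let $E_z$ be the event that $F$ has exactly one line, that $z$ lies on it, and that no later vertex of the line has the level of $z.$ The vertices $z + j u_1$ ($j \in \Z$) all have the same level, so the events $E_{z + j u_1}$ are disjoint. By (\ref{prop:field})(b) they have equal probabilities, so $\P(E_z) = 0.$ By (\ref{prop:field})(c), if $F$ has exactly one line then a.s.\ some $E_z$ occurs. Together with part I, this shows that $F$ a.s.\ has no line.

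\smallskip
\textsc{III. Every ray is an orbit.} Let $z_0, z_1, \ldots$ be a ray of the forest, and suppose that it crosses some edge against the arrow, so that $F(z_{i+1}) = z_i.$ Only one arrow leaves $z_{i+1},$ so the next edge must come from $F(z_{i+2}) = z_{i+1},$ and so on. Then $\ldots, z_{i+2}, z_{i+1},$ followed by the orbit of $z_i,$ is a line, contrary to part II. So the only ray starting at a vertex is its orbit, and every tree has one end.
\end{proof}

\end{document}
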